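\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\begin{document}

\title[Conditional subconvexity for $GL(3)\times GL(2)$]{A short proof of Khan's conditional subconvexity bound for $GL(3)\times GL(2)$ $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be a fixed self-dual Hecke-Maass cusp form for $SL_3(\mathbb{Z})$, and let $f$ be a holomorphic newform of fixed large weight and prime level $q$. Khan showed that $L(\frac12,g\times f)\ll q^{3/4-1/2001}$ if the first Fourier coefficients of $f$ are not too small in mean square. We give a short proof, which applies the Voronoi formula once instead of three times. Under the same hypothesis it gives the exponent $3/4-1/200+\epsilon$.
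\end{abstract}

\maketitle

\section{Introduction}

The convexity bound for the central value of an $L$-function is essentially the fourth root of its conductor, and the subconvexity problem asks for a smaller power. For Rankin-Selberg $L$-functions on $GL(3)\times GL(2)$ the first such results were those of Xiaoqing Li \cite{li} in the $GL(2)$ spectral aspect and of Blomer \cite{blo} for quadratic twists. Later results include Munshi's bound in the $t$ aspect \cite{mun}, and the bounds of Kumar, Munshi and Singh \cite{kms} and of Hou \cite{hou}, in which the levels of both forms grow.

This paper is about the case in which only the $GL(2)$ level grows. Throughout, $g$ is a fixed self-dual Hecke-Maass cusp form for $SL_3(\mathbb{Z})$, unramified at infinity, and $H_k^\star(q)$ is the set of holomorphic newforms of weight $k$, prime level $q$ and trivial nebentypus. For $f\in H_k^\star(q)$, convexity gives $L(\half,g\times f)\ll q^{3/4+\epsilon}$. Khan \cite{kha} improved this to $q^{3/4-1/2001}$ for fixed $k>10^6$, under the hypothesis (\ref{hyp}) below. His theorem is contained in the following.

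\begin{theorem}\label{main}
Let $k>400$ be a fixed even integer, $q$ a prime and $f_0\in H_k^\star(q)$. For $1<L\le q^{1/4+1/200}$ we have
\begin{align}
\label{uncond} L(\half,g\times f_0)\sum_{n<L}a_{f_0}(n)^2\ll q^{1+\epsilon},
\end{align}
where the $a_{f_0}(n)$ are the normalized Fourier coefficients of $f_0$. In particular, if
\begin{align}
\label{hyp} \sum_{n<L}a_{f_0}(n)^2\gg_\epsilon L^{1-\epsilon}\qquad\text{for } L>q^{1/4+1/2001},
\end{align}
then
\begin{align}
\label{claim} L(\half,g\times f_0)\ll q^{3/4-1/200+\epsilon}\ll q^{3/4-1/2001}.
\end{align}
\end{theorem}

Like Khan, we estimate a twisted first moment, starting from an approximate functional equation whose two sums have unequal lengths. He makes the sum carrying the root number the shorter one, and disposes of it by Voronoi summation. Most of his work goes into the longer sum, which requires Voronoi summation, the evaluation of a character sum, reciprocity, and then Voronoi summation again with an iterated integral transform. The same chain of Voronoi, reciprocity and Voronoi underlies the later work of Blomer and Khan \cite{blokha} and of Hou \cite{hou}.

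We unbalance the two sums in the opposite direction. The sum without the root number is then so short that its off-diagonal part can be estimated trivially, so nothing takes the place of Khan's main lemma. In the other sum the Kloosterman sums have small moduli. One Voronoi summation turns the sum over these moduli into an incomplete Kloosterman sum, and Weil's bound finishes the proof. There are no character sums to evaluate, no dyadic partitions and no iterated transforms.

This reversal, together with the use of cancellation over the modulus, is all that we claim as new. The overall framework, the shape of Proposition \ref{prop}, and the use of reciprocity and Weil's bound in this problem come from \cite{kha}. Amplification is due to Friedlander and Iwaniec \cite{friiwa}, and its use under a hypothesis like (\ref{hyp}) to Iwaniec \cite{iwa}. Working with Dirichlet series, arranged so that a sum of Kloosterman sums is exactly one side of a Voronoi formula, is a device of Blomer, Li and Miller \cite{blm} and of Blomer and Khan \cite{blokha}.

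The next three subsections state the standard results that we use. No result of \cite{kha} is assumed. Implied constants may depend on $g$, $k$ and $\epsilon$, and the small number $\epsilon>0$ may change from line to line. We may suppose that $q$ is large.

\subsection{$L$-functions}

Write $f\in H_k^\star(q)$ as $f(z)=\sum_{n\ge1}a_f(n)n^{(k-1)/2}e(nz)$ with $a_f(1)=1$, where $e(z)=e^{2\pi iz}$. The coefficients are real, they obey Deligne's bound $a_f(n)\ll n^\epsilon$, and
\begin{align}
\label{hecke} a_f(m)a_f(n)=\sum_{\substack{d|(m,n)\\ q\nmid d}}a_f\Big(\frac{mn}{d^2}\Big),\qquad \epsilon_f:=-i^kq^{1/2}a_f(q)=\pm1.
\end{align}

Let $A(r,n)=A(n,r)$ be the Fourier coefficients of $g$, with $A(1,1)=1$ (see \cite[Chapter 6]{gol}). They are multiplicative and satisfy $A(r,n)=\sum_{d|(r,n)}\mu(d)A(r/d,1)A(1,n/d)$. By Luo, Rudnick and Sarnak \cite{lrs},
\begin{align}
\label{pointwise} A(r,n)\ll (rn)^{2/5+\epsilon}.
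\end{align}
The series $\sum_n|A(1,n)|^2n^{-1-\epsilon}$ converges by Rankin-Selberg theory. Hence
\begin{align}
\label{rs} \sum_{r,n\ge1}\frac{|A(r,n)|+|A(r,n)|^2}{(rn)^{1+\epsilon}}\ll1,\qquad\text{and so}\qquad \sum_{r^2n\le Z}\frac{|A(r,n)|}{r\sqrt n}\ll Z^{1/2+\epsilon}.
\end{align}
The archimedean parameters of $g$ have the form $(\alpha_1,\alpha_2,\alpha_3)=(\alpha,0,-\alpha)$ with $|\Re\alpha|<\half$. For $\Re s>1$ put
\begin{align*}
L(s,g\times f)=\sum_{\substack{r,n\ge1\\ q\nmid r}}\frac{A(r,n)a_f(n)}{(r^2n)^s},\qquad G(s)=(2\pi)^{-3s}\prod_{h=1}^3\Gamma\Big(s+\frac{k-1}{2}+\alpha_h\Big).
\end{align*}
(The condition $q\nmid r$ is omitted in \cite{kha}. By (\ref{pointwise}) this changes the central value by a factor $1+O(q^{-1/2})$, which does not affect the theorem.) The function $\Lambda(s)=q^{3s/2}G(s)L(s,g\times f)$ is entire and satisfies $\Lambda(s)=\epsilon_f\Lambda(1-s)$. Lapid's theorem \cite{lap} gives
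\begin{align}
\label{pos} L(\half,g\times f)\ge0.
\end{align}

\begin{lemma}{\bf Approximate functional equation.}\label{afe}
For $y>0$ let
\begin{align}
\label{vdef} V(y)=\frac1{2\pi i}\int_{(2)}\widetilde V(u)y^{-u}\,du,\qquad \widetilde V(u)=\frac{G(\half+u)}{u\,G(\half)}.
\end{align}
Then $V(y)\ll_j(1+y)^{-j}$ for every $j\ge0$. If $X,Y>0$ and $XY=q^3$, then
\begin{align*}
L(\half,g\times f)=\sum_{\substack{r,n\ge1\\ q\nmid r}}\frac{A(r,n)a_f(n)}{r\sqrt n}\Big(V\Big(\frac{r^2n}{X}\Big)+\epsilon_fV\Big(\frac{r^2n}{Y}\Big)\Big).
\end{align*}
\end{lemma}
\begin{proof}
The identity is \cite[Theorem 5.3]{iwakow}. The bound for $V$ follows by shifting the contour, since $\widetilde V$ decays exponentially in vertical strips and its only pole in $\Re u\ge-1$ is at $u=0$.
\end{proof}

\subsection{Trace formula}

The harmonic weights are
\begin{align*}
\omega_f=\frac{12\,\zeta(2)}{(k-1)\,q\,L(1,\mathrm{sym}^2f)}.
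\end{align*}
They are positive, and $\omega_f\gg q^{-1-\epsilon}$ because $L(1,\mathrm{sym}^2f)\ll q^\epsilon$. With $S(m,n;c)$ the Kloosterman sum, put
\begin{align*}
\Delta^\star(m,n)&=\sum_{f\in H_k^\star(q)}\omega_fa_f(m)a_f(n),\\
\K_N(m,n)&=2\pi i^k\sum_{\substack{c\ge1\\ N|c}}\frac{S(m,n;c)}{c}J_{k-1}\Big(\frac{4\pi\sqrt{mn}}{c}\Big).
\end{align*}

\begin{lemma}{\bf Trace formula.}\label{tf}
We have $\K_1(m,n)\ll(mn)^\epsilon$. If $q\nmid m$ and $q^2\nmid n$, then
\begin{align}
\label{trace} \Delta^\star(m,n)=\delta(m,n)+\K_q(m,n)+O\Big(\frac{(mn)^\epsilon}{q\,(n,q)}\Big),
\end{align}
where $\delta$ is the Kronecker delta. In particular $\sum_f\omega_f=\Delta^\star(1,1)\ll1$.
\end{lemma}
\begin{proof}
The first bound follows from the Petersson formula of level one and Deligne's bound. By \cite[Proposition 2.8]{ils}, the error term in (\ref{trace}) is exactly
\begin{align*}
-\frac{1}{q\,\nu((n,q))}\sum_{j\ge0}q^{-j}\big(\delta(mq^{2j},n)+\K_1(mq^{2j},n)\big),
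\end{align*}
where $\nu(1)=1$ and $\nu(q)=q+1$. Now apply the first bound.
\end{proof}

We need two facts about the Bessel function. The first is $J_{k-1}(x)\ll x^{k-1}$. Since $k>400$, it implies that
\begin{align}
\label{tail} \sum_{c\ge Z}\Big|J_{k-1}\Big(\frac{4\pi y}{c}\Big)\Big|\ll Z\Big(\frac yZ\Big)^{k-1}\ll q^{-1+\epsilon}
\end{align}
whenever $0<Z\le q$ and $0<y/Z\le q^{-1/200+\epsilon}$. The second is the Mellin-Barnes integral \cite[\S6.5]{wat}
\begin{align}
\label{mb} J_{k-1}(4\pi\sqrt y)=\frac1{2\pi i}\int_{(-5/4)}\widetilde J(w)y^{-w}\,dw,\qquad \widetilde J(w)=\frac{\Gamma(\frac{k-1}2+w)}{(2\pi)^{2w}\,\Gamma(\frac{k+1}2-w)}.
\end{align}
On this line $\widetilde J(w)\ll|w|^{-7/2}$, by Stirling's formula.

\subsection{Voronoi summation}

We use the formula of Miller and Schmid \cite{milsch} in the direction that removes Kloosterman sums. For $j=0,1$ put
\begin{align*}
\gamma_j(s)=\pi^{3s-3/2}\prod_{h=1}^3\frac{\Gamma\big(\frac{1-s+j+\alpha_h}{2}\big)}{\Gamma\big(\frac{s+j+\alpha_h}{2}\big)},\qquad\text{and let}\qquad \gamma^\pm=\frac{\gamma_0\pm i\gamma_1}{2}.
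\end{align*}
On any fixed line $\Re s=\sigma<0$, Stirling's formula gives
\begin{align}
\label{gamma} \gamma^\pm(s)\ll_\sigma|s|^{3/2-3\sigma}.
\end{align}

\begin{lemma}{\bf Voronoi formula.}\label{vor}
Let $l,d\ge1$ and $b\overline b\equiv1\bmod d$. The series
\begin{align*}
\Phi^\pm(s)=\sum_{n\ge1}\frac{A(l,n)}{n^s}e\Big(\pm\frac{n\overline b}{d}\Big),\qquad
\Xi^\pm(s)=\sum_{r|ld}\sum_{n\ge1}\frac{rA(r,n)}{(r^2n)^s}S\Big(lb,\pm n;\frac{ld}{r}\Big)
\end{align*}
converge absolutely for $\Re s>1$ and extend to entire functions of polynomial growth in vertical strips. They satisfy
\begin{align}
\label{voronoi} \Xi^+(s)=d^{2-3s}l^{1-s}\sum_\pm\gamma^\pm(s)\Phi^\pm(1-s).
\end{align}
\end{lemma}
\begin{proof}
In its Dirichlet series form (see \cite{golli} and \cite[Theorem 1.1]{kirzho}), the Voronoi formula says that $\Phi^\pm$ have the stated analytic properties and that, for $j=0,1$,
\begin{align*}
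\Phi^+(s)+(-1)^j\Phi^-(s)=i^{-j}\gamma_j(s)\,d^{1-3s}l^{-s}\big(\Xi^+(1-s)+(-1)^j\Xi^-(1-s)\big).
\end{align*}
Opening the Kloosterman sums expresses $\Xi^\pm$ through finitely many series of the type $\Phi^\pm$, so $\Xi^\pm$ have the same analytic properties. For (\ref{voronoi}), replace $s$ by $1-s$, solve for $\Xi^+(s)+(-1)^j\Xi^-(s)$ using $\gamma_j(s)\gamma_j(1-s)=1$, and average over $j$.
\end{proof}

\subsection{Amplifier method}

The theorem rests on an estimate for the twisted first moment
\begin{align*}
\M(m)=\sum_{f\in H_k^\star(q)}\omega_f\,a_f(m)L(\half,g\times f).
\end{align*}

\begin{proposition}\label{prop}
For $1\le m\le q^{51/100}$ we have
\begin{align*}
\M(m)\ll\frac{q^\epsilon}{\sqrt m}\Big(1+\sum_{r<q}\frac{|A(r,m)|}{r}\Big).
\end{align*}
\end{proposition}

\begin{proof}[Deduction of Theorem \ref{main}]
Note that $L^2\le q^{51/100}$. The proposition, the Cauchy-Schwarz inequality and (\ref{rs}) give $\sum_{m\le L^2}|\M(m)|^2\ll q^\epsilon$. Write $x_n=a_{f_0}(n)$. By (\ref{hecke}), Cauchy-Schwarz in the pair $(n_1,n_2)$ and the divisor bound,
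\begin{align*}
\sum_f\omega_fL(\half,g\times f)\Big(\sum_{n<L}x_na_f(n)\Big)^2
&=\sum_{d<L}\ \sum_{n_1,n_2<L/d}x_{dn_1}x_{dn_2}\M(n_1n_2)\\
&\ll q^\epsilon\sum_{d<L}\ \sum_{n<L/d}x_{dn}^2\ll q^\epsilon\sum_{n<L}x_n^2.
\end{align*}
By (\ref{pos}) we may keep only the term $f=f_0$ on the left. Since $\omega_{f_0}\gg q^{-1-\epsilon}$, this gives (\ref{uncond}). Taking $L=q^{1/4+1/200}$ gives (\ref{claim}).
\end{proof}

\section{Proof of Proposition \ref{prop}}

We apply Lemma \ref{afe} with
\begin{align*}
X=q^2/C,\qquad Y=qC,\qquad\text{where}\qquad C=mq^{1/100}\le q^{13/25}.
\end{align*}
By the decay of $V$ we have $\M(m)=\M_1+\M_2+O(q^{-1})$, where
\begin{align*}
\M_1&=\sum_{r^2n\le q^\epsilon X}\frac{A(r,n)}{r\sqrt n}V\Big(\frac{r^2n}{X}\Big)\Delta^\star(m,n),\\
\M_2&=\sum_{r^2n\le q^\epsilon Y}\frac{A(r,n)}{r\sqrt n}V\Big(\frac{r^2n}{Y}\Big)\sum_f\omega_f\epsilon_fa_f(m)a_f(n).
\end{align*}
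In both sums $r^2n<q^2$, so the conditions $q\nmid r$ and $q^2\nmid n$ hold automatically.

In $\M_1$ we have $\sqrt{mn}/q\le q^{-1/200+\epsilon}$. So (\ref{trace}), the trivial bound for the Kloosterman sum, and (\ref{tail}) with $Z=q$ give $\Delta^\star(m,n)=\delta(m,n)+O(q^{-1+\epsilon})$. By (\ref{rs}),
\begin{align*}
\M_1\ll\frac1{\sqrt m}\sum_{r<q}\frac{|A(r,m)|}{r}+q^{-1+\epsilon}X^{1/2}.
\end{align*}
This is acceptable, because $q^{-1}X^{1/2}=C^{-1/2}\le m^{-1/2}$.

For the terms of $\M_2$ we claim that
\begin{multline}
\label{root} \sum_f\omega_f\epsilon_fa_f(m)a_f(n)\\
=\frac{2\pi}{\sqrt q}\sum_{c\le C/r}\frac{S(m\overline q,n;c)}{c}J_{k-1}\Big(\frac{4\pi\sqrt{mn}}{c\sqrt q}\Big)+O\big(q^{-3/2+\epsilon}(n,q)\big).
\end{multline}
Here $c<q$, and $\overline q$ is the inverse of $q$ modulo $c$. Since $r^2n\le q^\epsilon Y$, the bound (\ref{tail}) applies with $y=\sqrt{mn/q}$ and $Z=C/r$.

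Suppose first that $q\nmid n$. By (\ref{hecke}) and (\ref{trace}), the left side of (\ref{root}) is
\begin{align*}
-i^k\sqrt q\,\Delta^\star(m,nq)=-\frac{2\pi}{\sqrt q}\sum_{c\ge1}\frac{S(m,nq;cq)}{c}J_{k-1}\Big(\frac{4\pi\sqrt{mn}}{c\sqrt q}\Big)+O(q^{-3/2+\epsilon}).
\end{align*}
If $q\nmid c$, then $S(m,nq;cq)=-S(m\overline q,n;c)$ by twisted multiplicativity. If $q|c$, then $S(m,nq;cq)=0$, because shifting its summation variable by $c$ multiplies it by $e(m/q)\ne1$. In both cases $|S(m,nq;cq)|\le c$, so (\ref{tail}) removes the terms with $c>C/r$, and (\ref{root}) follows.

Suppose next that $q|n$. It suffices to show that both sums in (\ref{root}), with their factors, are $O(q^{-1/2+\epsilon})$. On the left this holds because $|a_f(q)|=q^{-1/2}$ and $\sum_f\omega_f\ll1$. On the right we have $S(m\overline q,n;c)=S(m,n/q;c)$. By (\ref{tail}) the main term is therefore $i^{-k}q^{-1/2}\K_1(m,n/q)+O(q^{-3/2+\epsilon})$, and Lemma \ref{tf} applies. This proves (\ref{root}).

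Now insert (\ref{root}) into $\M_2$. When $q|n$ we have $A(r,n)=A(1,q)A(r,n/q)$. So by (\ref{pointwise}) and (\ref{rs}) the error term contributes
\begin{align*}
\ll q^{-3/2+\epsilon}Y^{1/2}+q^{-1+2/5+\epsilon}(Y/q)^{1/2}\ll q^{-3/5+\epsilon}C^{1/2}\ll m^{-1/2}.
\end{align*}
In the main term, the decay of $V$ allows us to drop the condition $r^2n\le q^\epsilon Y$. Thus $\M_2=2\pi\R+O(m^{-1/2})$, where
\begin{align}
\label{rdef} \R=\frac1{\sqrt q}\sum_{r,n\ge1}\frac{A(r,n)}{r\sqrt n}V\Big(\frac{r^2n}{qC}\Big)\sum_{c\le C/r}\frac{S(m\overline q,n;c)}{c}J_{k-1}\Big(\frac{4\pi\sqrt{mn}}{c\sqrt q}\Big).
\end{align}
In Section \ref{secmain} we prove

\begin{lemma}\label{mainlem}
For $1\le m\le q^{51/100}$ we have $\R\ll m^{27/16}q^{-9/8+3/400+\epsilon}$.
\end{lemma}

\noindent This gives $\R\ll m^{-1/2}$, and hence Proposition \ref{prop}, because
\begin{align*}
\frac{35}{16}\cdot\frac{51}{100}=\frac{1785}{1600}<\frac{1788}{1600}=\frac98-\frac3{400}.
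\end{align*}
The saving in Lemma \ref{mainlem} comes from the following estimate, which involves no automorphic forms.

\begin{lemma}\label{explem}
Let $m,n$ be natural numbers with $m\le q^{2/3}$, and let $\Re z\ge3/4$. Then
\begin{align*}
T^\pm(m,n,z):=\sum_{\substack{d\le mq^{1/100}\\ (d,m)=1}}\frac{1}{d^z}\,e\Big(\pm\frac{nq\overline m}{d}\Big)\ll|z|^{1/4}n^{3/16}m^{-1/16}q^{1/8+1/400+\epsilon}.
\end{align*}
\end{lemma}

\subsection{Sketch}

This paragraph is only motivation for the two proofs that follow. The important terms of (\ref{rdef}) have $r=1$, $n\approx qm$ and $c\approx m$. Voronoi summation replaces the $n$-sum by one of length $c^3/(qm)\approx m^2/q$, and gives roughly
\begin{align*}
\R\approx m^{-3/2}\sum_{n\ll m^2/q}A(1,n)\sum_{c\approx m}e\Big(\pm\frac{nq\overline m}{c}\Big).
\end{align*}
The trivial bound misses the target $m^{-1/2}$ by the factor $m^2/q$. So any power saving in the $c$-sum carries $m$ past $q^{1/2}$, which is what subconvexity requires. By reciprocity the $c$-sum is essentially an incomplete Kloosterman sum modulo $m$.

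\section{Proof of Lemma \ref{explem}}

The reciprocity relation $\frac{\overline m}{d}+\frac{\overline d}{m}\equiv\frac1{md}\bmod 1$ shows that the summand is
\begin{align*}
e\Big(\mp\frac{nq\overline d}{m}\Big)\phi(d),\qquad\text{where}\qquad\phi(x)=x^{-z}e\Big(\pm\frac{nq}{mx}\Big).
\end{align*}
Weil's bound states that $S(a,b;c)\ll(a,b,c)^{1/2}c^{1/2+\epsilon}$. Since $(nq,m)\le n$, completing the sum gives, for $x\le mq^{1/100}$,
\begin{align}
\label{incomplete} \sum_{\substack{d\le x\\ (d,m)=1}}e\Big(\mp\frac{nq\overline d}{m}\Big)=\frac1m\sum_{h\bmod m}S(h,\mp nq;m)\sum_{d\le x}e\Big(-\frac{hd}{m}\Big)\ll q^\epsilon B,
\end{align}
where $B=(nm)^{1/2}q^{1/100}$. We split $T^\pm$ at
\begin{align*}
D=|z|\,n^{3/4}m^{-1/4}q^{1/2+1/100}\ge1.
\end{align*}
The terms with $d\le D$ contribute $O(D^{1/4})$ trivially. We have $B|z|\le D$, because $m\le q^{2/3}$, and also $Bnq/m\ll D^2$. So for $x\ge D$,
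\begin{align*}
|\phi(x)|+x|\phi'(x)|\ll\Big(|z|+\frac{nq}{mD}\Big)x^{-3/4}\ll\frac DB\,x^{-3/4}.
\end{align*}
By (\ref{incomplete}) and partial summation, the terms with $d>D$ contribute $O(q^\epsilon D^{1/4})$. Thus $T^\pm\ll q^\epsilon D^{1/4}$, which is the stated bound. \qed

\section{Proof of Lemma \ref{mainlem}}\label{secmain}

In (\ref{rdef}) take the product $cr$ as a new variable, and call it $c$ again. Then
\begin{align*}
\R=\frac1{\sqrt q}\sum_{c\le C}\frac1c\sum_{r|c}\sum_{n\ge1}\frac{rA(r,n)}{(r^2n)^{1/2}}S\Big(m\overline q,n;\frac cr\Big)V\Big(\frac{r^2n}{qC}\Big)J_{k-1}\Big(4\pi\sqrt{\frac{mr^2n}{qc^2}}\Big).
\end{align*}
Both weight functions now depend on $r$ and $n$ only through $r^2n$. Inserting (\ref{vdef}) and (\ref{mb}), we get by absolute convergence
\begin{align}
\label{double} \R=\frac{q^{-1/2}}{(2\pi i)^2}\int_{(-5/4)}\int_{(2)}\widetilde V(u)\widetilde J(w)(qC)^u\Big(\frac qm\Big)^w\sum_{c\le C}c^{2w-1}\,\Xi_c(s)\,du\,dw,
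\end{align}
where $s=\half+u+w$ and
\begin{align*}
\Xi_c(s)=\sum_{r|c}\sum_{n\ge1}\frac{rA(r,n)}{(r^2n)^s}S\Big(m\overline q,n;\frac cr\Big).
\end{align*}
This is the series $\Xi^+(s)$ of Lemma \ref{vor}, with $l=(m,c)$, $d=c/l$ and $b=(m/l)\overline q$. In particular it is entire and of polynomial growth. We may therefore move the $u$-integral to the line $\Re u=\half+\eta$, for any fixed $0<\eta<1/16$. Put $z=\half+3u+w$. On the new contour
\begin{align*}
\Re s=-\tfrac14+\eta,\qquad\Re z=\tfrac34+3\eta,\qquad |s|+|z|\ll|uw|.
\end{align*}

Now apply (\ref{voronoi}). The series $\Phi^\pm(1-s)$ converge absolutely, and $\overline b\equiv q\,\overline{(m/l)}\bmod d$. As $c$ runs up to $C$, the pair $(l,d)$ runs over $l|m$ and $d\le(m/l)q^{1/100}$ with $(d,m/l)=1$. Since $c^{2w-1}d^{2-3s}l^{1-s}=l^{2w-s}d^{-z}$, we obtain the identity
\begin{align}
\label{key} \sum_{c\le C}c^{2w-1}\,\Xi_c(s)=\sum_\pm\gamma^\pm(s)\sum_{l|m}\sum_{n\ge1}\frac{A(l,n)}{l^{s-2w}\,n^{1-s}}\,T^\pm\Big(\frac ml,n,z\Big).
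\end{align}
Here $\Re(s-2w)=\frac94+\eta$ and $\Re(1-s)=\frac54-\eta$. By (\ref{gamma}) and Lemma \ref{explem}, the right side of (\ref{key}) is
\begin{align*}
\ll_\eta|uw|^{5/2-3\eta}\,m^{-1/16}q^{1/8+1/400+\epsilon}\sum_{l,n\ge1}\frac{|A(l,n)|}{l^2\,n^{17/16-\eta}},
\end{align*}
and the last series converges by (\ref{rs}).

Finally, we substitute this bound into (\ref{double}). The $u$-integral converges because $\widetilde V$ decays exponentially. The $w$-integral converges because $\widetilde J(w)|w|^{5/2-3\eta}\ll|w|^{-1-3\eta}$. Therefore
\begin{align*}
\R\ll_\eta q^{-1/2}(qC)^{1/2+\eta}\Big(\frac mq\Big)^{5/4}m^{-1/16}q^{1/8+1/400+\epsilon}.
\end{align*}
Recalling that $C=mq^{1/100}$ and taking $\eta$ small, we get $\R\ll m^{27/16}q^{-9/8+3/400+\epsilon}$. This proves Lemma \ref{mainlem}, and with it Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{blo} V. Blomer, \emph{Subconvexity for twisted $L$-functions on $GL(3)$}, Amer. J. Math. \textbf{134} (2012), 1385--1421.

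\bibitem{blokha} V. Blomer and R. Khan, \emph{Twisted moments of $L$-functions and spectral reciprocity}, Duke Math. J. \textbf{168} (2019), 1109--1177.

\bibitem{blm} V. Blomer, X. Li and S. D. Miller, \emph{A spectral reciprocity formula and non-vanishing for $L$-functions on $GL(4)\times GL(2)$}, J. Number Theory \textbf{205} (2019), 1--43.

\bibitem{friiwa} J. Friedlander and H. Iwaniec, \emph{A mean-value theorem for character sums}, Michigan Math. J. \textbf{39} (1992), 153--159.

\bibitem{gol} D. Goldfeld, \emph{Automorphic forms and $L$-functions for the group $GL(n,\mathbb{R})$}, Cambridge University Press, 2006.

\bibitem{golli} D. Goldfeld and X. Li, \emph{Voronoi formulas on $GL(n)$}, Int. Math. Res. Not. (2006), Art. ID 86295.

\bibitem{hou} F. Hou, \emph{First moments of $GL(3)\times GL(2)$ and $GL(2)$ $L$-functions and their applications}, arXiv:2501.15886.

\bibitem{iwa} H. Iwaniec, \emph{The spectral growth of automorphic $L$-functions}, J. Reine Angew. Math. \textbf{428} (1992), 139--159.

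\bibitem{iwakow} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ., vol. 53, 2004.

\bibitem{ils} H. Iwaniec, W. Luo and P. Sarnak, \emph{Low lying zeros of families of $L$-functions}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{91} (2000), 55--131.

\bibitem{kha} R. Khan, \emph{On the subconvexity problem for $GL(3)\times GL(2)$ $L$-functions}, Forum Math. \textbf{27} (2015), 897--913.

\bibitem{kirzho} E. M. K{\i}ral and F. Zhou, \emph{The Voronoi formula and double Dirichlet series}, Algebra Number Theory \textbf{10} (2016), 2267--2286.

\bibitem{kms} S. Kumar, R. Munshi and S. K. Singh, \emph{Subconvexity bound for $GL(3)\times GL(2)$ $L$-functions: hybrid level aspect}, Algebra Number Theory \textbf{18} (2024), 477--497.

\bibitem{lap} E. Lapid, \emph{On the nonnegativity of Rankin-Selberg $L$-functions at the center of symmetry}, Int. Math. Res. Not. (2003), no. 2, 65--75.

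\bibitem{li} X. Li, \emph{Bounds for $GL(3)\times GL(2)$ $L$-functions and $GL(3)$ $L$-functions}, Ann. of Math. (2) \textbf{173} (2011), 301--336.

\bibitem{lrs} W. Luo, Z. Rudnick and P. Sarnak, \emph{On the generalized Ramanujan conjecture for $GL(n)$}, Proc. Sympos. Pure Math., vol. 66, part 2, Amer. Math. Soc., 1999, 301--310.

\bibitem{milsch} S. D. Miller and W. Schmid, \emph{Automorphic distributions, $L$-functions, and Voronoi summation for $GL(3)$}, Ann. of Math. (2) \textbf{164} (2006), 423--488.

\bibitem{mun} R. Munshi, \emph{Subconvexity for $GL(3)\times GL(2)$ $L$-functions in $t$-aspect}, J. Eur. Math. Soc. \textbf{24} (2022), 1543--1566.

\bibitem{wat} G. N. Watson, \emph{A treatise on the theory of Bessel functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
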